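\documentclass{amsart}
\usepackage{amssymb}

\title[Elementary solutions to four problems of Baumslag]{Nilpotent genus, split extensions, and elementary solutions to four problems of Baumslag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\G{\Gamma}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\D{\mathcal D}
\def\wh{\widehat}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Bridson and Reid proved that finite presentability, solvability of the conjugacy problem, and finite generation of $H_2(-,\Z)$ can each be lost on passing from a residually torsion-free-nilpotent group to a subgroup of the same nilpotent genus. We give a short, elementary proof of their theorem. For the conjugacy problem, both groups are split extensions of $(F\times F)\ast\Z$ by a free group of finite rank, where $F$ is free. The Rips construction, special cube complexes, the 1-2-3 Theorem and spectral sequences are not needed. We also give a proof, without $L^2$-Betti numbers, of their theorem on finitely generated normal subgroups of parafree groups.
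\end{abstract}

\maketitle

\section{Introduction}

A residually nilpotent group is approximated ever more closely by the quotients of its lower central series, and one would like to know how much of the group can be recovered from these approximations. Bridson and Reid \cite{BR} showed that several of its most basic properties cannot be recovered. Their examples rest on a substantial body of geometric group theory. Our purpose is to show that classical combinatorial group theory is enough.

First we fix some language. The lower central series of a group $G$ is written $G_1=G$, $G_{c+1}=[G_c,G]$. One calls $G$ {\em residually torsion-free-nilpotent} if every non-trivial element survives in a torsion-free nilpotent quotient. Since the torsion elements of a nilpotent group form a normal subgroup, it is equivalent to ask that every non-trivial element have infinite order in some $G/G_c$. Residually nilpotent groups $H$ and $G$ lie in the same {\em nilpotent genus} if $H/H_c\cong G/G_c$ for every $c$, and the groups in the genus of a free group are called {\em parafree}. A homomorphism $H\to G$ is a {\em pro-nilpotent equivalence} if it induces isomorphisms $H/H_c\to G/G_c$ for all $c$.

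The following problems are due to Baumslag (see \cite{baum} and the account in \cite{BR}). In the first three, $H$ and $G$ are finitely generated, residually torsion-free-nilpotent groups in the same nilpotent genus.

\begin{problem}\label{p1}
If $G$ is finitely presented, must $H$ be?
\end{problem}

\begin{problem}\label{p2}
If both groups are finitely presented and the conjugacy problem is solvable in $G$, must it be solvable in $H$?
\end{problem}

\begin{problem}\label{p3}
If $H_2(G,\Z)$ is finitely generated, must $H_2(H,\Z)$ be?
\end{problem}

\begin{problem}\label{p4}
Can a finitely generated parafree group have a non-trivial, finitely generated, normal subgroup of infinite index?
\end{problem}

The main theorem of \cite{BR} answers the first three in the negative.

\begin{letterthm}[Bridson--Reid]\label{A}
Each of the following conditions is satisfied by some pro-nilpotent equivalence $P\hookrightarrow\G$ of finitely generated, residually torsion-free-nilpotent groups.
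\begin{enumerate}
\item $\G$ is finitely presented and $P$ is not.
\item Both groups are finitely presented, and the conjugacy problem is solvable in $\G$ but not in $P$.
\item $H_2(\G,\Z)$ is finitely generated and $H_2(P,\Z)$ is not.
\end{enumerate}
\end{letterthm}

We shall obtain (1) and (3) in the sharper form that is also given in \cite{BR}.

\begin{letterthm}[Bridson--Reid]\label{B}
There is a finitely presented, residually torsion-free-nilpotent group $\G$ with a finitely generated subgroup $P$ such that $\dim H_2(P,\Q)=\infty$, and such that $P\hookrightarrow \G$ is a pro-nilpotent equivalence and induces an isomorphism of profinite completions.
\end{letterthm}

The deepest part of Theorem \ref{A} is (2). The proof in \cite{BR}, which builds on \cite{karl}, starts from a group of type $F_3$ that has an unsolvable word problem, no finite quotients and trivial Schur multiplier. It then uses the virtually special Rips construction of Haglund and Wise to obtain residual nilpotence, and the 1-2-3 Theorem to obtain a finite presentation.

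We replace all of this by one observation. Let a free group $T$ act on a group $K$, trivially on $K/[K,K]$. Multiply the basis elements of $T$ by arbitrary elements of $[T,T]$, and let $S$ be the subgroup generated by the results. Then the nilpotent quotients cannot distinguish $K\rtimes S$ from $K\rtimes T$, although the image of $S$ in ${\rm Aut}(K)$ may be much more complicated than the image of $T$. We arrange for the image of $T$ to be a direct product of two free groups, and for the image of $S$ to be a subgroup with unsolvable membership problem. Finite presentability is then automatic, and conjugacy can be analysed with normal forms.

For Theorem \ref{B} we use the pair of Platonov and Tavgen \cite{PT}. We compare the completions by extending homomorphisms by hand, and we find infinitely many independent classes in $H_2$ by lifting a single torus to a covering space.

Besides standard facts about free groups, free products and HNN extensions, the proofs of Theorems \ref{A} and \ref{B} quote three results, all of which the original proof also needs. They are the Novikov--Boone theorem, the basic properties of Higman's group, and the residual torsion-free-nilpotence of right-angled Artin groups.

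To complete the list, we give an algebraic solution to Problem \ref{p4}. It avoids the theorems of L\"uck, L\"uck--Osin and Gaboriau that are used in \cite{BR}.

\begin{letterthm}[Bridson--Reid]\label{C}
In a finitely generated parafree group, a normal subgroup that is non-trivial and finitely generated has finite index.
\end{letterthm}

Section 2 contains the preliminaries. Theorem \ref{A}(2) is proved in Section 3, and Theorem \ref{B}, with the rest of Theorem \ref{A}, in Section 4. Section 5, which is independent of the others, contains the proof of Theorem \ref{C}. We do not revisit the further applications of $L^2$-Betti numbers in \cite[Section 8]{BR}.

The groups in Section 3 are variants of Miller's free-by-free groups \cite{miller}, which Baumslag had already modified to make them residually torsion-free-nilpotent (see \cite{BaM}). The way in which Mihailova's subgroups \cite{mih} govern conjugacy in such extensions was explained by Bogopolski, Martino and Ventura \cite{BMV}; see also \cite{BMR} and \cite{gillis}. Miller noticed that a non-constructive answer to Problem \ref{p2} can be extracted from \cite{BaM}. That argument gives no map between the two groups, so it does not prove Theorem \ref{A}(2); see \cite[Remark 4.3]{BR}. What we add is the passage from $T$ to $S$, and a choice of $K$ that makes the conjugacy problem in $K\rtimes T$ easy to solve. The sources for Sections 4 and 5 are discussed in Remarks \ref{r:PT} and \ref{r:L2}.

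\section{Split Extensions and Fibre Products}

Right-angled Artin groups are residually torsion-free-nilpotent \cite{DK}. We need this only for $F$, $F\times F$ and $(F\times F)\ast\Z$, where $F$ is free of finite rank.

\subsection{A criterion for pro-nilpotent equivalence}
For any group $G$, the quotient $G_c/G_{c+1}$ is generated by the classes of $c$-fold commutators, and each such class depends only on the images of its entries in $G/G_2$. Therefore:
\begin{itemize}
\item[$(\ast)$] an endomorphism of $G$ that induces the identity on $G/G_2$ induces the identity on each $G_c/G_{c+1}$, and hence an automorphism of each $G/G_c$.
\end{itemize}
Formula \eqref{e:FR} below is due to Falk and Randell \cite{FR}; we include the short proof.

\begin{proposition}\label{p:split}
Let $\G=K\rtimes T$, where $K$ and $T$ are residually torsion-free-nilpotent and $T$ acts trivially on $K/K_2$. Let $\theta$ be an endomorphism of $T$ that induces the identity on $T/T_2$, and let $S=\theta(T)$. Then $\G$ is residually torsion-free-nilpotent and $K\rtimes S\hookrightarrow \G$ is a pro-nilpotent equivalence.
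\end{proposition}

\begin{proof}
We have $[T_i,K_j]\le K_{i+j}$ for all $i,j\ge1$. For $i=1$ this is $(\ast)$, and the general case follows by induction on $i$ from the three subgroup lemma. Hence the subgroups $K_cT_c$ form a central series of $\G$, and so $\G_c\le K_cT_c$. The opposite inclusion is clear. Thus
\begin{equation}\label{e:FR}
\G/\G_c=(K/K_c)\rtimes (T/T_c).
\end{equation}
A non-trivial element of $K$ has infinite order in some $K/K_c$, and an element of $\G\smallsetminus K$ has an image of infinite order in some $T/T_c$. This proves the first assertion.

The composition $T/T_c\to S/S_c\to T/T_c$ induced by $\theta$ is an isomorphism by $(\ast)$. Its first arrow is onto, so its second arrow is an isomorphism. Now compare \eqref{e:FR} with the same formula for $K\rtimes S$.
\end{proof}

\subsection{Fibre products}\label{s:fibre}
Let $Q=\<x_1,\dots,x_m\mid r_1,\dots,r_l\>$. We write $F$ for the free group on the $x_i$ and $R$ for the kernel of $F\to Q$, and we put
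$$
B=F\times F,\qquad M=\{(u,v)\in B\mid uv^{-1}\in R\}.
$$
Following Mihailova \cite{mih}, note that $M$ is generated by the elements $(x_i,x_i)$ and $(r_j,1)$. Indeed the subgroup that they generate contains the diagonal, hence $R\times1$, and $(u,v)=(uv^{-1},1)(v,v)$. Note also that $R\times R$ is normal in both $M$ and $B$, with quotients $Q$ and $Q\times Q$ respectively.

We shall make two choices of $Q$. The first is Higman's group
\begin{equation}\label{e:hig}
J=\<x_1,\dots,x_4\mid r_1,\dots,r_4\>,\qquad r_i=x_i^2x_{i+1}x_i^{-1}x_{i+1}^{-1}\quad (i \bmod 4).
\end{equation}
Its generators have infinite order and it has no non-trivial finite quotients \cite{hig}. It is perfect because $r_i\equiv x_i$ modulo $[F,F]$. The second choice is provided by the following well-known lemma.

\begin{lemma}\label{l:Q}
There is a finitely presented perfect group that has an unsolvable word problem and no non-trivial finite quotients.
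\end{lemma}

\begin{proof}
By the Novikov--Boone theorem (see \cite[Chapter IV]{LS}) there is a finitely presented group $Q_0$ with unsolvable word problem, with generators $y_i$ say. The group $Q_0\ast\<z\>$ is generated by $z$ and the $y_iz$, which all have infinite order. For each of these elements in turn, form an amalgamated free product with a new copy of $J$, identifying the element with $x_1$. The resulting group is finitely presented, contains $Q_0$, and is generated by copies of $J$.
\end{proof}

\section{The Conjugacy Problem: Problem \ref{p2}}

In this section we prove Theorem \ref{A}(2).

\subsection{The two groups}
Let $Q$ be the group of Lemma \ref{l:Q}, and let $M<B=F\times F$ be as in Section \ref{s:fibre}. Since $(u,1)\in M$ if and only if $u=1$ in $Q$, no algorithm decides membership of $M$. Since $Q$ is perfect, $R[F,F]=F$, and so $M[B,B]=B$.

Take a free group $T$ with a finite basis $t_1,\dots,t_k$ and an epimorphism $\psi:T\to B$ such that the $\psi(t_i)$ include a generating set of $M$. Because $M[B,B]=B$, we can choose $c_i\in[T,T]$ with $\psi(t_ic_i)\in M$; we take $c_i=1$ if $\psi(t_i)$ already lies in $M$. Define $\theta:T\to T$ by $\theta(t_i)=t_ic_i$, and let $S=\theta(T)$. Then
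$$
\psi(T)=B\qquad\text{and}\qquad\psi(S)=M .
$$
Let $K=B\ast\<q\>$, with $q$ of infinite order, and let $T$ act on $K$ by
$$
tbt^{-1}=\psi(t)\,b\,\psi(t)^{-1}\quad(b\in B),\qquad tqt^{-1}=q.
$$
Our pair of groups is
$$
P=K\rtimes S\ \hookrightarrow\ \G=K\rtimes T.
$$
Both are finitely presented, since $K$ is finitely presented and $S$ and $T$ are free of finite rank. The action is trivial on $K/K_2$, so by Proposition \ref{p:split} both groups are residually torsion-free-nilpotent and the inclusion is a pro-nilpotent equivalence. Theorem \ref{A}(2) therefore follows from Propositions \ref{p:unsolv} and \ref{p:solv}.

\subsection{Conjugacy in the subgroup}

\begin{proposition}\label{p:unsolv}
The conjugacy problem in $P$ is unsolvable.
\end{proposition}

\begin{proof}
Let $a_1=(x_1,x_1)$ and $a_2=(x_2,x_2)$. Only the identity of $B$ commutes with both. For $g\in B$, define
$$
w_g=(ga_1g^{-1})\,q\,(ga_2g^{-1})\,q^2\in K.
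$$
In a free product, cyclically reduced words of length at least two are conjugate only if they differ by a cyclic permutation of syllables \cite[Theorem IV.1.4]{LS}. As $q\ne q^2$, it follows that $w_g$ and $w_h$ are conjugate in $K$ only if $g=h$. On the other hand, $sw_1s^{-1}=w_{\psi(s)}$ for $s\in S$. So $w_g$ is conjugate to $w_1$ in $P=KS$ if and only if $g\in\psi(S)=M$, and this is undecidable.
\end{proof}

\subsection{Conjugacy in the ambient group}
We need two facts about free groups. The first is standard: if $f\neq1$, then the set of solutions $u$ of $ufu^{-1}=f'$ is either empty or a coset $u_0\<y\>$ of the centraliser of $f$, and one can decide which, and compute $u_0$ and $y$. Here is the second.

\begin{lemma}\label{l:powers}
There is an algorithm that decides whether a finite system of equations $y_i^nf_iy_i^{-n}=f_i'$, with $y_i,f_i,f_i'\in F$, has a solution $n\in\Z$.
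\end{lemma}

\begin{proof}
If $y$ commutes with $f$, the equation $y^nfy^{-n}=f'$ does not depend on $n$. So it suffices to compute a bound on $|n|$ when they do not commute. After conjugating $y$, $f$ and $f'$, we may assume that $y$ is cyclically reduced, so that the vertices $y^{-j}$ lie in order along a line in the Cayley tree of $F$. The element $f$ moves $y^{-j}$ a distance $|y^jfy^{-j}|$, and the displacement function of an isometry of a tree is convex. Hence, if $n$ is a solution, the $|n|+1$ elements $y^jfy^{-j}$ with $j$ between $0$ and $n$ all have length at most $\max\{|f|,|f'|\}$. They are distinct, since no non-trivial power of $y$ commutes with $f$. This bounds $|n|$.
\end{proof}

\begin{proposition}\label{p:solv}
The conjugacy problem in $\G$ is solvable.
\end{proposition}

\begin{proof}
The group $\G$ is the HNN extension of $H=B\rtimes T$ in which the stable letter $q$ centralises $T$. The map $bt\mapsto(b\psi(t),t)$ is an isomorphism $H\to F\times F\times T$, so the conjugacy problem in $H$ is solvable. Killing $q$ retracts $\G$ onto $H$, so elements of $H$ that are conjugate in $\G$ are conjugate in $H$.

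Membership of $T$ in $H$ is decidable. We can therefore conjugate any given element of $\G$ either into $H$ or to a cyclically reduced word
$$
h_1q^{e_1}\cdots h_pq^{e_p}\qquad(p\ge1,\ h_i\in H,\ e_i=\pm1).
$$
By Collins's Lemma \cite[Theorem IV.2.5]{LS}, such a word is not conjugate into $H$, and two such words are conjugate if and only if one is conjugate {\em by an element of $T$} to a cyclic permutation of the blocks $h_iq^{e_i}$ of the other. Thus it is enough to decide, given $g,g'\in\G$, whether $sgs^{-1}=g'$ for some $s\in T$.

Write $g=wt$ and $g'=w't'$, with $t,t'\in T$ and with $w,w'$ in normal form in $B\ast\<q\>$. Conjugation by $s$ fixes each $q$-syllable of $w$ and conjugates each $B$-syllable by $\psi(s)$. So $w$ and $w'$ must agree except for the values $b_i$ and $b_i'$ of their $B$-syllables. If they do, we must decide whether there is $s\in T$ with
\begin{equation}\label{e:sys}
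sts^{-1}=t'\qquad\text{and}\qquad \psi(s)\,b_i\,\psi(s)^{-1}=b_i'\quad\text{for all } i.
\end{equation}

Suppose that $t\neq1$. If the first equation has solutions, they are the elements $s_0y^n$ $(n\in\Z)$, where $s_0$ and $y$ can be computed. The other equations become $\psi(y)^nb_i\psi(y)^{-n}=\psi(s_0)^{-1}b_i'\psi(s_0)$. Taking coordinates in $F\times F$, we obtain a system to which Lemma \ref{l:powers} applies.

Suppose that $t=1$. The first equation says that $t'=1$ and puts no condition on $s$. Since $\psi$ is onto $F\times F$, the others split into two independent systems of the form $uf_iu^{-1}=f_i'$, each with one unknown $u\in F$. If every $f_i$ is trivial, such a system does not depend on $u$. Otherwise one of its equations either has no solution or confines $u$ to a computable coset $u_0\<y\>$, and Lemma \ref{l:powers} applies as before.
\end{proof}

This completes the proof of Theorem \ref{A}(2).

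\begin{remark}
Theorem \ref{A} makes no assertion about finite quotients, but our groups do have isomorphic profinite completions, by an argument of the kind used by Piwek \cite{piwek}. The map $\theta$ is injective by $(\ast)$, so $P$ is the extension of $K$ by $T$ defined using $\psi\theta$ in place of $\psi$. Thus both completions have the form $\wh K\rtimes\wh T$, with $\wh T$ acting through $\wh B$. The two maps $\wh T\to\wh B$ are onto, because $Q$ has no non-trivial finite quotients. By Gasch\"utz's lemma they differ by an automorphism of $\wh T$, so $\wh P\cong\wh\G$.

The examples in \cite[Theorem 4.1]{BR} have the further property that the inclusion itself induces such an isomorphism. Ours do not, since a proper finitely generated subgroup of a free group is never profinitely dense.
\end{remark}

\section{Finite Presentation and the Schur Multiplier: Problems \ref{p1} and \ref{p3}}

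Now let $M<B=F\times F$ be the pair associated in Section \ref{s:fibre} to the presentation \eqref{e:hig} of Higman's group $J$. The group $B$ is finitely presented and residually torsion-free-nilpotent, and $M$ is finitely generated. The next two propositions show that this pair satisfies Theorem \ref{B}. Parts (1) and (3) of Theorem \ref{A} follow, because the second homology of a finitely presented group is finitely generated.

\begin{proposition}\label{p:PT}
The inclusion $M\hookrightarrow B$ is a pro-nilpotent equivalence and induces an isomorphism $\wh M\to\wh B$.
\end{proposition}

\begin{proof}
Let $C$ be a group that is finite or nilpotent. Neither $J$ nor $J\times J$ has a non-trivial finite or nilpotent quotient, so a homomorphism from $M$ or $B$ to $C$ has the same image as its restriction to $R\times R$. In particular, the maps $M/M_c\to B/B_c$ and $\wh M\to\wh B$ are onto. To see that they are injective, it suffices to extend each homomorphism $f:M\to C$ to $B$.

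The subgroups $U=f(R\times1)$ and $V=f(1\times R)$ commute with each other, and $f(M)=UV$. Write $f(x_i,x_i)=u_iv_i$ with $u_i\in U$ and $v_i\in V$, and define $\phi:B\to UV$ by $\phi(x_i,1)=u_i$ and $\phi(1,x_i)=v_i$. Then $\phi=f$ on the diagonal. Evaluating at $(r_i,r_i)$, we find that
$$
z_i:=\phi(r_i,1)^{-1}f(r_i,1)=\phi(1,r_i)f(1,r_i)^{-1}
$$
lies in $U\cap V$, which is central in $UV$. Now replace each pair $u_i,v_i$ by $u_iz_i,\,v_iz_i^{-1}$. This leaves $\phi(x_i,x_i)$ unchanged, and it multiplies $\phi(r_i,1)$ by $z_i$ because $r_i\equiv x_i$ modulo $[F,F]$. The new $\phi$ agrees with $f$ on all of the generators of $M$.
\end{proof}

\begin{proposition}\label{p:H2}
$H_2(M,\Q)$ is infinite dimensional.
\end{proposition}

\begin{proof}
Let $X$ be a wedge of four circles, with $\pi_1X=F$, and let $Y\to X\times X$ be the covering corresponding to $M$. Then $Y$ is a locally finite, aspherical 2-complex, so $H_2(M,\Q)$ is the space of cellular 2-cycles in $Y$. It has infinitely many vertices, because $[B:M]=|J|=\infty$.

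Let $\tau:S^1\times S^1\to X\times X$ be the product of two copies of the loop $r_1$. It represents the non-zero class $[x_1]\otimes[x_1]\in H_2(X\times X,\Q)$. Its image on fundamental groups lies in $R\times R$, which is contained in every conjugate of $M$, so $\tau$ lifts at every vertex of $Y$. Each lift defines a 2-cycle that is supported within a fixed distance of its vertex, and that is non-zero because its projection is non-zero. Choosing infinitely many vertices far apart, we obtain infinitely many non-zero cycles with disjoint supports. These are linearly independent.
\end{proof}

Theorems \ref{A} and \ref{B} are now proved.

\begin{remark}\label{r:PT}
The pair $M<B$ and the profinite half of Proposition \ref{p:PT} are due to Platonov and Tavgen \cite{PT}. Our proof is an explicit form of the usual argument with central extensions (cf.\ \cite[Theorem 5.1]{BG}). Bridson and Reid use this pair for Theorem \ref{A}(1), quoting Grunewald \cite{fritz} for the failure of finite presentability.

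Their proof of Theorem \ref{B} uses a different pair. It requires an auxiliary group with infinite dimensional $H_3$, a universal central extension, the Rips construction and spectral sequences; the recent account \cite{echtler} takes the same route. The argument closest to ours is one of Miller, outlined in \cite[Remark 6.6]{BR}. He adds a redundant generator to the presentation, so that the fibre product becomes an HNN extension, and applies the Mayer--Vietoris sequence.
\end{remark}

\section{Parafree Groups: Problem \ref{p4}}

Let $G$ be a finitely generated parafree group, in the genus of a free group of rank $r$. If $r\le1$ then $G$ is cyclic and Theorem \ref{C} is clear, so assume that $r\ge2$. Choose generators $g_1,\dots,g_n$ of $G$ such that $g_1,\dots,g_r$ give a basis of $G/G_2$. These $r$ elements generate each $G/G_c$. They do so freely, since $G/G_c$ is free nilpotent of rank $r$ and is Hopfian. Hence:
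\begin{itemize}
\item[$(\dagger)$] any $r$ elements of a nilpotent group are the images of $g_1,\dots,g_r$ under a unique homomorphism from $G$.
\end{itemize}

\subsection{A division ring}
Let $\F$ be the field with two elements. For a group $A$ with a bi-invariant order, let $\F((A))$ be the set of formal sums of elements of $A$, with coefficients in $\F$, whose support is well-ordered. We use two lemmas of Neumann (\cite{neu}; see also \cite[\S14]{lam}) about well-ordered subsets $U,V\subset A$.
\begin{enumerate}
\item[(i)] The set $UV$ is well-ordered, and each of its elements has only finitely many expressions $uv$ with $u\in U$ and $v\in V$.
\item[(ii)] If $U>1$, then $\bigcup_jU^j$ is well-ordered, and each of its elements lies in only finitely many $U^j$.
\end{enumerate}
These make $\F((A))$ a division ring, in which $(1-h)^{-1}=\sum_{j\ge0} h^j$ whenever ${\rm supp}\,h>1$.

Order each of the free abelian groups $G_c/G_{c+1}$, and call $g\in G_c\smallsetminus G_{c+1}$ positive if its image there is positive. This defines bi-invariant orders on $G$ and on each $G/G_c$, for which the quotient maps are non-decreasing. Let $\D(c)\subset\F((G))$ consist of the series whose support meets every coset of $G_c$ in a finite set. By (i), applied in $G/G_c$, this is a subring, and summing coefficients over cosets defines a ring homomorphism $\D(c)\to\F((G/G_c))$.

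\begin{lemma}\label{l:D}
The ascending union $\D=\bigcup_c\D(c)$ is a division ring.
\end{lemma}

\begin{proof}
Up to multiplication by an element of $G$, a non-zero element of $\D(c)$ has the form $1-h$ with ${\rm supp}\,h>1$. The set $G_c\cap{\rm supp}\,h$ is finite and $\bigcap_c G_c=1$, so by increasing $c$ we may assume that it is empty. The image of ${\rm supp}\,h$ in $G/G_c$ then consists of positive elements. By (ii), each coset of $G_c$ meets the support of only finitely many $h^j$, so $\sum h^j\in\D(c)$.
\end{proof}

\subsection{Derivations}
A {\em derivation} from $G$ to a left $\F G$-module is a map $d$ satisfying $d(gh)=d(g)+g\,d(h)$. Derivations correspond to module homomorphisms on the augmentation ideal, via $g-1\mapsto d(g)$. So if $W\le(\F G)^n$ is the left submodule of rows $(w_i)$ with $\sum w_i(g_i-1)=0$, then $v_1,\dots,v_n$ are the values $d(g_i)$ of a derivation if and only if
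\begin{equation}\label{e:der}
w_1v_1+\dots+w_nv_n=0\qquad\text{for all }(w_i)\in W.
\end{equation}

\begin{proposition}\label{p:der}
There is a derivation $d:G\to\D$ with $d(g_1)=0$ and $d(g_2)=1$.
\end{proposition}

\begin{proof}
If not, then by linear algebra over $\D$, some left $\D$-linear combination of finitely many rows in $W$ has the form $(*,1,0,\dots,0)$. The coefficients lie in some $\D(c)$. Putting $A=G/G_c$, we deduce that a left $\F((A))$-linear combination of the images of these rows has the same form.

The domain $\F A$ is Noetherian \cite{hall}, hence an Ore domain, so its left fractions form a division subring of $\F((A))$. The coefficients of our combination solve a linear system defined over this subring, so they can be chosen in it. Clearing denominators and lifting the coefficients to $\F G$, we obtain a row $w\in W$ whose image in $(\F A)^n$ is $(*,\lambda,0,\dots,0)$ with $\lambda\ne0$.

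A finitely generated torsion-free nilpotent group is residually a finite 2-group \cite{gru}. So $\lambda$ has non-zero image $\bar\lambda\in\F C$ for some finite 2-group quotient $C$ of $A$. The group $\F C\rtimes C$ is a finite 2-group, hence nilpotent. By $(\dagger)$ there is a homomorphism $G\to\F C\rtimes C$ with $g_2\mapsto(1,\bar g_2)$ and $g_i\mapsto(0,\bar g_i)$ for the other $i\le r$. By the uniqueness in $(\dagger)$, its second coordinate is the quotient map. Its first coordinate is therefore a derivation $G\to\F C$ sending $g_1$ to $0$ and $g_2$ to $1$. Equation \eqref{e:der} for the row $w$ now reads $\bar\lambda=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $N=\<a_1,\dots,a_m\>$ be normal in $G$, with $a_1\ne1$. The derivation in Proposition \ref{p:der} is not of the form $g\mapsto(g-1)v$, since $(g_1-1)v=0$ forces $v=0$. Subtracting the derivation of this form with $v=(a_1-1)^{-1}d(a_1)$, we obtain a non-zero derivation $\delta:G\to\F((G))$ with $\delta(a_1)=0$.

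Let $E$ be the division subring $\F((N))$, and let $V$ be the left $E$-span of $\delta(a_2),\dots,\delta(a_m)$. Then $\delta(N)\subset V$. Given $g\in G$, put $b=ga_1g^{-1}\in N$. Applying $\delta$ to $bg=ga_1$ gives
$$
\delta(g)=(1-b)^{-1}\delta(b)\in V.
$$
Fix $h\in G$ with $\delta(h)\ne0$. Then $g\,\delta(h)=\delta(gh)-\delta(g)\in V$ for every $g\in G$. Elements of $G$ in distinct cosets of $N$ are left linearly independent over $E$, because the series in $Eg$ are supported on $Ng$. Right multiplication by $\delta(h)$ preserves this independence. Hence $[G:N]\le\dim_EV\le m-1$. \qed

\begin{remark}\label{r:L2}
The outline follows \cite{BR}: Proposition \ref{p:der} takes the place of the positivity of the first $L^2$-Betti number, and the last step takes the place of Gaboriau's vanishing theorem. The use of derivations in that step is modelled on Peterson and Thom \cite{PeT}; see \cite{SP} for related vanishing criteria. The idea of specialising series to the nilpotent quotients of $G$ goes back to Eizenbud and Lichtman \cite{EL}; see also \cite{JZ}.
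\end{remark}

\end{document}
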